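# Resurrections of Rotational Attractors in a Damped Magnetic Oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a damped permanent magnet in an alternating field of large amplitude $A$. Its two stationary points are known to regain stability infinitely often, in windows of $A$ that shrink exponentially. We prove that, at any positive damping, such "resurrections" occur for every periodic pattern of half turns of the magnet, and hence for every rational rotation number. The windows are at least polynomially wide. For the shift-symmetric rotations of period 1 their lengths are at least of order $A^{1/6}$, and these attractors exist on a set of amplitudes of infinite measure. For almost every damping, each resurrected orbit is connected to an infinite sequence of period doublings. Under a nondegeneracy condition we also obtain the scaling limit of the widest windows.

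## I. Introduction

A permanent magnet turning with friction in a sinusoidal magnetic field obeys the normalized equation

$$\ddot x+\Gamma\dot x-A\cos 2\pi t\,\sin 2\pi x=0. \tag{1}$$

Here $x$ is the angle in units of a full turn, $\Gamma>0$ is the damping, and $A$ is the field amplitude. The undamped case was studied in Refs. [1,2].

Kim [3] followed this damped magnetic oscillator (MO) numerically at $\Gamma=1.38$ and found a cascade of resurrections. The stationary points $x=0$ and $x=\frac12$ lose and regain stability again and again, and period doublings follow each loss. Parametrically forced pendulums behave similarly [4]. The cascade rests on the linear Mathieu equation, whose stability intervals at large amplitude are exponentially narrow [5], so that their total length is finite. Kim also found a few nonstationary attractors, the first being a rotation of period 1 born at $A\simeq2.771$. Stable rotations of pendulums have been obtained by averaging at high driving frequency [6], which is the opposite of the limit $A\to\infty$. To our knowledge, it was not known whether they recur at large $A$.

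The closest work on that limit concerns Hamiltonian systems. Neishtadt, Sidorenko and Treschev [7] found stable periodic orbits that cross a slowly pulsating separatrix. Kristiansen [8] found parameter intervals with stable orbits near a slowly crossed pitchfork, by combining averaging with Painlevé connection formulas. These systems have no attractors. We divide the motion into an inner and an adiabatic part as in Ref. [8], but replace connection formulas by a topological argument.

In Sec. II we derive the large-amplitude form of the half-period map. In Sec. III we prove that attractors of every periodic type are resurrected infinitely often (Theorem 1) and that, for almost every $\Gamma$, they lead to infinitely many period doublings (Theorem 2). In Sec. IV we prove that stable period-1 rotations occupy a measure of at least $cX^{2/3}$ among the amplitudes $A\le X$ (Theorem 3), and we discuss the scaling of their windows. Section V is a summary.

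## II. Stability and the half-period map

In this section we define the return maps, give a stability criterion, and find the form of the maps for large $A$.

Setting $\theta=2\pi x$, $t=\frac14+\varepsilon\tau$ and $\varepsilon=(4\pi^2A)^{-1/3}$ turns Eq. (1) into

$$\theta''+\Gamma\varepsilon\,\theta'+q(\tau)\sin\theta=0,\qquad q=\frac{\sin2\pi\varepsilon\tau}{2\pi\varepsilon}. \tag{2}$$

The field vanishes at $\tau=0$ and at $\tau=L=1/(2\varepsilon)$. Let $H$ carry $z=(\theta,\theta')$ from $\tau=0$ to $\tau=L$. It is an analytic diffeomorphism of the plane, depends analytically on $A$, and has the constant Jacobian
$$b=e^{-\Gamma/2}.$$

Equation (1) has the shift symmetry $S_1:(x,t)\to(x+\frac12,t+\frac12)$. Thus the next half period, in which the wells lie at odd multiples of $\pi$, is described by the same map. With $\mathbf e=(1,0)$ and a word $\mathbf m=(m_1,\dots,m_N)$ of odd integers, put
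$$Q_m(z)=H(z-m\pi\mathbf e),\qquad Q_{\mathbf m}=Q_{m_N}\circ\dots\circ Q_{m_1}.$$
A fixed point of $Q_{\mathbf m}$, taken as the state at $t=\frac34$, gives an orbit with

$$x(t+N/2)=x(t)+\tfrac12(m_1+\dots+m_N). \tag{3}$$

We say that the orbit *follows* $\mathbf m$ if, in addition, $|x(\frac{j+1}2)-\frac12(m_1+\dots+m_j)|<\frac14$ for $1\le j\le N$. The magnet then makes $m_j$ half turns at the $j$th reversal of the field. The orbit is *of type* $\mathbf m$ if it follows $\mathbf m$ and no shorter word. Its rotation number is $\sum m_j/N$. The orbits of type $(m)$ are $S_1$-symmetric rotations of period 1.

At a fixed point let
$$\Delta=\det(1-DQ_{\mathbf m})=1+b^N-\operatorname{tr}DQ_{\mathbf m}.$$
Both Floquet multipliers lie inside the unit circle exactly when $0<\Delta<2(1+b^N)$. The two ends of this range correspond to the multipliers $+1$ and $-1$. The following lemma is known in essence [9,10].

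**Lemma 1.** *A compact set of fixed points of $Q_{\mathbf m}$ that is open in the set of all fixed points is finite. An isolated fixed point with positive index and $\Delta<2(1+b^N)$ is asymptotically stable.*

*Proof.* Since $b^N\ne1$, the matrix $1-DQ_{\mathbf m}$ never vanishes. Near a fixed point, all fixed points therefore lie on one analytic arc, and either they fill it or the point is isolated. So the nonisolated points of the set form a compact curve without boundary. If there were any, a Jordan curve of fixed points would bound an invariant region, contradicting area contraction.

If $\Delta\neq0$, the index is the sign of $\Delta$. If $\Delta=0$, the multipliers are $1$ and $b^N$, and the index is that of the restriction to a center manifold. It is positive only if the point attracts on that curve from both sides, which implies asymptotic stability. ∎

At $\varepsilon=0$, Eq. (2) becomes the parameter-free equation $\theta''+\tau\sin\theta=0$. For its solution with data $z$ at $\tau=0$, define the limiting action
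$$I_\infty(z)=\lim_{\tau\to\infty}\frac{\theta'^2+\tau\theta^2}{2\sqrt\tau},$$
and set $I_\infty=\infty$ if there is no finite limit. Write $(\theta,p)^*=(\theta,-p)$ and

$$\Lambda=s_0\sqrt{2\pi A},\qquad s_0=\int_0^{1/2}\!\sqrt{\sin2\pi s}\,ds,\qquad K=\frac{1-b}{8\Gamma\varepsilon}. \tag{4}$$

Note that $K\propto\Lambda^{2/3}$, $dK/d\Lambda=O(K^{-1/2})$ and $d\varepsilon/d\Lambda=O(K^{-5/2})$.

**Lemma 2.** *Fix $R>0$ and $r\ge1$, and let $B=\{\xi\in\mathbb C:|\xi|\le R\}$ and $I=|\xi|^2/2$. For $0\le\varepsilon\le\varepsilon_0$ there are embeddings $V^-_\varepsilon,V^+_\varepsilon:B\to\mathbb R^2$, of class $C^r$ in $(\xi,\varepsilon)$ and with Jacobians $1$ and $b$, such that for $\varepsilon>0$*

$$H(V^-_\varepsilon(\xi))=V^+_\varepsilon\big(e^{-i[\Lambda-K\Psi(I)]}\,\xi\big). \tag{5}$$

*Here $\Psi$ depends on $\varepsilon$, and $\partial_I^i(\varepsilon\partial_\varepsilon)^j(\Psi-I)=O(\varepsilon^{1/2})$ for $i+j\le r$. These solutions have $\theta(L/2)=O(\varepsilon^{1/4})$. Moreover,*
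$$I_\infty(V_0^-(\xi))=I,\qquad I_\infty(V_0^+(\xi)^*)=bI,$$
*and $V_0^-(B)$ and $V_0^+(B)^*$ are the full sets $\{I_\infty\le R^2/2\}$ and $\{I_\infty\le bR^2/2\}$.*

*Proof.* We use classical averaging [11], with weights that control the approach to the zeros of the field.

*Step 1: Hamiltonian form.* Put $\omega=\sqrt q$, $\gamma=\Gamma\varepsilon$, $u=\omega^{1/2}e^{\gamma\tau/2}\theta$ and $v=\omega^{-1/2}e^{\gamma\tau/2}\theta'$. With $I=(u^2+v^2)/2$, Eq. (2) has the Hamiltonian
$$\mathcal H=\omega I+\Big(\frac{\omega'}{2\omega}+\frac\gamma2\Big)uv+e^{-\gamma\tau}u^4\,g\Big(\frac{e^{-\gamma\tau}u^2}{\omega}\Big),$$
where $g(s)=(1-\cos\sqrt s-s/2)/s^2=-\frac1{24}+O(s)$ is entire.

Let $d=\min(\tau,L-\tau)$, and regard $d$ and $\varepsilon$ as independent variables on each half of $[0,L]$. Write $f\in\mathcal S^a$ if $f$ is smooth and
$$\partial_{u,v}^\alpha\partial_d^i\partial_\varepsilon^jf=O(d^{\,a-i+j})\quad\text{for all }\alpha,i,j,$$
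uniformly on a disc of radius greater than $R$ and for $d\ge T$, where $T$ is a large constant. Exponents add under products, $\partial_\tau$ lowers them by one, and composition with a map $\mathrm{id}+\mathcal S^{-1/2}$ preserves them.

On each half, $\omega/\sqrt d$ and $e^{\gamma\tau}$ are positive analytic functions of $\varepsilon d\in[0,\frac14]$. Hence $\omega^{\pm1}\in\mathcal S^{\pm1/2}$ and
$$\mathcal H=\omega I-e^{-\gamma\tau}u^4/24+\mathcal S^{-1/2}.$$

*Step 2: Averaging.* Suppose $\mathcal H=\omega I+Z(I,\tau)+f$ with $Z\in\mathcal S^0$ and $f\in\mathcal S^{-k/2}$, as holds initially with $k=0$ and $Z=0$. Let $\bar f$ be the mean of $f$ over circles. Integration along circles gives $h\in\mathcal S^{-(k+1)/2}$ with $\{\omega I,h\}=\bar f-f$.

For large $T$, the time-one map of $h$ at frozen $\tau$ is defined on a slightly smaller disc. It transforms $\mathcal H$ into $\omega I+Z+\bar f+f_1$. By Taylor's formula, $f_1$ consists of integrals of $\{Z+f,h\}$, $\{\bar f-f,h\}$ and $\partial_\tau h$ along the flow of $h$, so $f_1\in\mathcal S^{-(k+1)/2}$.

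The mean of $u^4$ is $3I^2/2$. After $k$ steps we therefore have
$$\mathcal H=\omega I+Z+f,\qquad Z=-e^{-\gamma\tau}I^2/16+\mathcal S^{-1/2},\qquad f\in\mathcal S^{-k/2}.$$
Since $Z$ is smooth and rotation invariant, its $I$-derivatives satisfy the same bounds as its Cartesian ones.

*Step 3: Removing the rotation.* In the new variables put
$$u+iv=\exp\Big[-i\int_{\tau_0}^\tau(\omega+\partial_IZ)\,d\tau\Big]\,\xi,$$
with $\tau_0=T$ on the left half and $\tau_0=L-T$ on the right half. This is the flow of $\omega I+Z$, so the Hamiltonian for $\xi$ is $f$ composed with it. Each derivative in $\xi$, $d$ or $\varepsilon$ costs at most a factor $d^{5/2}$. For large $k$, the vector field for $\xi$ and its derivatives up to order $r+2$ are thus $O(d^{-2r-4})$.

Consequently, the flow from $d=L/2$ to $d=T$ is defined on $B$ for large $T$. By Gronwall's inequality, its derivatives in $(\xi,\varepsilon)$ up to order $r+1$ are bounded uniformly in $\varepsilon$. Differentiating the endpoint $L/2$ costs at most $L^2$ each time, which the decay absorbs. By dominated convergence the flow tends, as $\varepsilon\to0$, to the flow from $d=\infty$ for $\varepsilon=0$. It is therefore $C^r$ up to $\varepsilon=0$.

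Let $V^-_\varepsilon$ and $V_\varepsilon^+$ map the left and right values of $\xi$ at $\tau=L/2$ to the states at $\tau=0$ and $\tau=L$. Their Jacobians are as stated, because $d\theta\wedge d\theta'=e^{-\gamma\tau}du\wedge dv$. The two values of $\xi$ differ by a rotation through
$$\int_T^{L-T}(\omega+\partial_IZ)\,d\tau=\Lambda-KI+O(\varepsilon^{-1/2}),$$
where we used $\int_0^L\omega\,d\tau=\Lambda$ and $\int_0^Le^{-\gamma\tau}d\tau=8K$. The error bound survives differentiation by $\partial_I$ and $\varepsilon\partial_\varepsilon$, since $\varepsilon d\le\frac14$. This proves Eq. (5). At $\tau=L/2$ we have $\theta=O(\omega^{-1/2})=O(\varepsilon^{1/4})$.

*Step 4: The limit.* At $\varepsilon=0$ the averaging transformation tends to the identity as $d\to\infty$, so $I_\infty(V_0^-(\xi))=I$. Conversely, a solution with $I_\infty\le R^2/2$ lies in the domain of that transformation for large $\tau$. Its $\xi$ converges to a point of $B$, and this limit determines the solution because the Lipschitz constant of the vector field is integrable. On the right half, time is reversed and $e^{\gamma\tau}=1/b$ at $\varepsilon=0$. This gives the assertions about $V_0^+$. ∎

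**Lemma 3.** *The function $I_\infty:\mathbb R^2\to[0,\infty]$ is even and continuous, and it is smooth on $\mathcal D=\{I_\infty<\infty\}$. For $c>0$, the set $\{I_\infty\le c\}$ is a closed topological disc of area $2\pi c$ with the origin in its interior. The set $\mathcal D$ contains no point $m\pi\mathbf e$ with $m$ odd, but it meets every vertical line.*

*Proof.* All but the last assertion follow from the definition and Lemma 2, since $R$ and $r$ are arbitrary. As $\mathcal D$ is connected and symmetric, it remains to show that $\theta$ is unbounded on $\mathcal D$. If it were bounded, then $\mathcal D$, having infinite area, would contain points with arbitrarily large $p=\theta'(0)>0$. For such a point, $\theta'\ge p-\frac12>0$ on $[0,1]$.

Suppose $\theta(1)>\pi$. Since $\theta\to0$, there is a first turning point. There $\theta>\pi$, and the nonincreasing function $\theta'^2/2\tau+1-\cos\theta$ is at most $2$. A later passage through $\theta=\pi$ would have $\theta'=0$, which is impossible for a nonconstant solution. Hence $\theta(1)\le\pi$, and $\theta(0)\le\pi+\frac12-p$ is unbounded after all. ∎

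## III. Resurrections of the periodic attractors

In this section we follow the nonstationary orbits as $A$ increases. Fix an odd $M\ge1$ and consider all words with $|m_j|\le M$. Constants depend on $\Gamma$ and $M$, and on $N$ only where a subscript says so.

**Theorem 1.** *Let $\Gamma>0$. There are compact intervals $\mathcal A_n$, $n\ge n_0$, on which*
$$A=\frac{2\pi}{s_0^2}\,n^2\,[1+O(n^{-1/3})],$$
*with the following property. For every word $\mathbf m$, of any length $N$, the interval $\mathcal A_n$ contains an interval $W$ with*
$$|W|\ge c_N\,n^{(5-4N)/3},\qquad c_N>0,$$
*throughout which the damped MO has an asymptotically stable orbit of type $\mathbf m$.*

Every rational number in $[-M,M]$ is the rotation number of some word, and $M$ is arbitrary. So every rational rotation number is resurrected infinitely often.

**Theorem 2.** *For almost every $\Gamma>0$, the intervals in Theorem 1 can be chosen so that the following hold.*

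*(i) The stable orbit varies analytically over $W$. One of its multipliers tends to $+1$ at the left end of $W$, and one tends to $-1$ at the right end.*

*(ii) For every $k\ge0$, the orbit is connected, through periodic points of $Q_{\mathbf m}$ with $A\in\mathcal A_n$, to a period-doubling bifurcation. There a point of least period $2^k$ has the multiplier $-1$, and points of least period $2^{k+1}$ branch off.*

For $N=1$, points of period 2 of $Q_m$ are $S_1$-asymmetric rotations of period 1. The first doubling is then the breaking of the shift symmetry, as in the sequence observed for the first rotation in Ref. [3].

### A. Evolution of the cycles

By Lemma 3 we can choose $J_+$ so large that the disc $\{I_\infty<bJ_+\}$ meets each line $\theta=m\pi/2$, $|m|\le M$. Apply Lemma 2 with $R^2/2=J_++2$ and $r=6$. Define two pairs of action-angle variables by

$$z=V^+_\varepsilon(\sqrt{2J}\,e^{-i\chi}),\qquad z-m\pi\mathbf e=V^-_\varepsilon(\sqrt{2F}\,e^{-iG}). \tag{6}$$

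At $\varepsilon=0$ we have $bJ=I_\infty(z^*)$ and $F=I_\infty(z-m\pi\mathbf e)$. Let $U_m$ be the set where both $J$ and $F$ are less than $J_++2$.

The set $U_m$ is an intersection of two open topological discs, so its components are simply connected. By Lemma 3, neither $J$ nor $F$ vanishes on it. We may therefore fix continuous real branches of $\chi$ and $G$, and use $w=(J,\chi)$ as a coordinate on $U_m$.

Let $E_m\subset U_m$ be the compact set where $J,F\le J_++1$ at $\varepsilon=0$. Choose $J_->0$ so that $J\ge2J_-$ on every $E_m$. For small $\varepsilon$, Eq. (6) defines $C^r$ functions $F=F_m(w,\varepsilon)$ and $G=G_m(w,\varepsilon)$ near $E_m$. By Eq. (5), the map $Q_m$ reads

$$(J,\chi)\mapsto\big(F,\;G+\Lambda-K\Psi(F)-2\pi n\big), \tag{7}$$

where the integer $n$ selects the branch of the new angle.

A *cycle of class $n$* is a sequence $w_j\in E_{m_j}$, $j\in\mathbb Z/N$, linked by Eq. (7) with the same $n$ at every step. With $\bar J=(\Lambda-2\pi n)/K$, its equations are

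$$\mathcal E_j\equiv\begin{pmatrix}J_{j+1}-F_{m_j}(w_j)\\[2pt] \Psi(J_{j+1})-\bar J+K^{-1}[\chi_{j+1}-G_{m_j}(w_j)]\end{pmatrix}=0. \tag{8}$$

By Lemma 2, every cycle gives an orbit that follows $\mathbf m$. The orbit is of type $\mathbf m$ if the cycle is *primitive*, meaning that the sequence $(m_j,w_j)$ has no shorter period.

The quantity $\bar J$ increases with $A$. Let $\mathcal A_n$ be the interval on which $J_-\le\bar J\le J_+$. On it, $\Lambda=2\pi n+O(n^{2/3})$, as Theorem 1 requires, and $d\bar J/d\Lambda=K^{-1}[1+o(1)]$. We need three facts for large $n$. They hold for $J_-\le\bar J\le J_++\frac12$.

*(a) Isolation.* Equation (8) gives $J_j=\bar J+O(K^{-1/2})$, uniformly in $N$. Hence all $w_j$ are interior points of $E_{m_j}$. The cycles of class $n$ thus form a compact and relatively open set of fixed points of $Q_{\mathbf m}$, which for each $A$ is finite by Lemma 1. There are none at the left end of $\mathcal A_n$.

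*(b) Index.* Near a cycle, $\mathcal E_j$ equals $w_{j+1}-Q_{m_j}(w_j)$ multiplied by a triangular matrix with diagonal $(1,K^{-1})$. Eliminating $w_2,\dots,w_N$ shows that the local degree of $\mathcal E$ is the fixed-point index of $Q_{\mathbf m}$, and that $\det D_w\mathcal E=K^{-N}\Delta$.

*(c) Speed.* Along a branch of cycles with $0<\Delta\le4$,

$$\Big|\frac{d\,\Delta^2}{d\Lambda}\Big|\le C_NK^{2N-1}. \tag{9}$$

Indeed, $D_w\mathcal E$ has bounded entries and $\partial_\Lambda\mathcal E=O(K^{-1})$. By (b) and Cramer's rule, $|dw_j/d\Lambda|\le C_NK^{N-1}/\Delta$. The Jacobian matrix of Eq. (7) and its derivatives in $w$ and $\Lambda$ are $O(K)$. So $\Delta$, regarded as a function of $w_1,\dots,w_N$ and $\Lambda$, has partial derivatives $O(K^N)$. The chain rule gives Eq. (9).

### B. Birth of the attractors

We first produce cycles of positive index. At $\varepsilon=0$, consider the Jordan curve $J=J_+$, that is, $I_\infty(z^*)=bJ_+$. By the choice of $J_+$ it meets the line $\theta=m\pi/2$. At such a point $z-m\pi\mathbf e=-z^*$, so
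$$F=bJ_+<J_+.$$
On the other hand, $F$ is infinite somewhere on the curve. Otherwise the curve would lie in a disc $\{F\le c\}$, and so would the origin that it encloses. But $F=\infty$ at the origin.

Hence the curve contains an arc $\chi^-\le\chi\le\chi^+$, interior to $E_m$, with $F>J_+$ at both ends and $F<J_+$ at an intermediate point $\chi^0$. For a small $\eta>0$, define the disjoint rectangles
$$D_m^-=\{|J-J_+|<2\eta,\ \chi^-<\chi<\chi^0\},\qquad D_m^+=\{|J-J_+|<2\eta,\ \chi^0<\chi<\chi^+\}.$$
We take $\eta$ so small that their closures are interior to $E_m$, and that $|F-J_+|>3\eta$, with the signs just stated, on their sides $\chi=\chi^\pm,\chi^0$.

Let $J_+-\eta\le\bar J\le J_+$, choose signs $\sigma_j$, and consider $\mathcal E$ on the box $\prod_jD_{m_j}^{\sigma_j}$. For large $n$, independently of $N$, the following hold:

- On the faces $J_{j+1}=J_+\pm2\eta$, the second component of $\mathcal E_j$ has the sign $\pm$.
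- On the upper and lower $\chi_j$-faces, its first component has the signs $-\sigma_j$ and $\sigma_j$, respectively.

So $\mathcal E$ is homotopic, without zeros on the boundary, to the affine map with components $(-\sigma_j(\chi_j-\hat\chi_j),\,J_{j+1}-J_+)$, where $\hat\chi_j$ is the midpoint of the arc. A cyclic permutation of the second components gives
$$\deg\mathcal E=(-1)^{N-1}\sigma_1\cdots\sigma_N.$$

Take $\sigma_1=+1$ and $\sigma_j=-1$ for $j>1$. The degree is then $+1$. Every cycle in this box is primitive, because $w_1$ alone lies in a rectangle $D^+$. By (a) and (b), we conclude that

$$\text{for each }\bar J\in[J_+-\eta,J_+]\text{ there is a primitive cycle of positive index.} \tag{10}$$

*Proof of Theorem 1.* Suppose first that every primitive cycle of class $n$ over $\mathcal A_n$ has $\Delta<2(1+b^N)$. Then the cycles in (10) are asymptotically stable by Lemma 1. They exist over an $A$-interval of length of order $n^{5/3}$, which is more than is claimed.

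Otherwise some primitive cycle has $\Delta\ge2(1+b^N)$. Following an idea of Yorke and Alligood [12], continue it toward smaller $A$ by the implicit function theorem, as long as $\Delta>0$. It remains primitive. Indeed, a shorter cycle on the branch would itself be nondegenerate, and by uniqueness its continuation would be the whole branch.

By (a), the branch stays in a compact set and cannot reach the left end of $\mathcal A_n$. So it stops at some $A^-$, where $\Delta\to0$. Let $A^+$ be the first value above $A^-$ with $\Delta=2(1+b^N)$. The cycle is asymptotically stable on $W=(A^-,A^+)$, and integrating Eq. (9) gives
$$\Lambda(A^+)-\Lambda(A^-)\ge4C_N^{-1}K^{1-2N}.$$
Since $K\asymp n^{2/3}$ and $dA/d\Lambda\asymp n$, the bound on $|W|$ follows. ∎

### C. Period-doubling cascades

Call $\Gamma$ *regular* if, for every odd $m$, the number $b$ is a regular value of
$$I_\infty(z^*)/I_\infty(z-m\pi\mathbf e)$$
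on the open set where both actions are finite. These smooth functions do not depend on $\Gamma$, so almost every $\Gamma$ is regular by Sard's theorem.

*Proof of Theorem 2.* Let $\Gamma$ be regular. At $\varepsilon=0$, the sets $\{F_m=J\}$ are smooth curves on which $\nabla(F_m-J)\neq0$. Using Sard's theorem again, choose $J_+$ to be a regular value of $J$ on them. Then $\partial_\chi F_m\ne0$ wherever $F_m=J=J_+$.

By (a), at the right end of $\mathcal A_n$ every point of every cycle is close to this compact set, so $|\partial_\chi F|\ge c>0$ there. The derivative of Eq. (7) then maps the cone $|\delta J|\le K^{-1/2}|\delta\chi|$ into itself and expands it by a factor of order $K$. Hence, for large $n$, all cycles of class $n$ at the right end are saddles, whatever their length.

The saddle supplied by (10) has positive index. Its unstable multiplier is therefore less than $-1$, and $\Delta>2(1+b^N)$. Applying the second case of the preceding proof to this saddle gives (i).

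For (ii) we use an index argument of the kind introduced by Franks [13]. Consider the pairs $(A,z)$ with $A\in\mathcal A_n$ and $z$ a fixed point of $Q_{\mathbf m}^{2^k}$ of class $n$. Let $\mathcal C_k$ be the connected component that contains our branch, so that $\mathcal C_k\subset\mathcal C_{k+1}$.

Semianalytic sets are locally connected [14]. Together with (a), this shows that $\mathcal C_k$ is compact and open in the fixed-point set of $Q_{\mathbf m}^{2^k}$ over $\mathcal A_n$. Its total index is therefore independent of $A$. It equals zero, because the slice at the left end is empty.

Suppose $\mathcal C_{k+1}=\mathcal C_k$. The slice at the right end is nonempty and consists of saddles of $Q_{\mathbf m}^{2^k}$. Each has index $-1$ for the square of this map. The total index of $\mathcal C_{k+1}$ would then be negative, a contradiction.

Since $\mathcal C_{k+1}$ is connected, some $(A,z)\in\mathcal C_k$ is thus a limit of points $(A_i,z_i)\in\mathcal C_{k+1}\setminus\mathcal C_k$. For large $i$ these are not fixed by $Q_{\mathbf m}^{2^k}$, so they have least period $2^{k+1}$. The map $Q_{\mathbf m}^{2^k}$ exchanges $z_i$ with a distinct nearby point. The directions of the chords joining these pairs accumulate on an eigenvector of $DQ_{\mathbf m}^{2^k}(z)$ with eigenvalue $-1$.

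Finally, the square of a real $2\times2$ matrix with determinant in $(0,1)$ cannot have the eigenvalue $-1$. Hence $z$ has least period $2^k$. ∎

## IV. Scaling behaviors of the stability windows

In this section we take $N=1$ and estimate how much of the $A$ axis the attractors occupy. Theorem 1 does not settle this, because windows with different $n$ could overlap. We show that windows recur at bounded intervals of $\Lambda$.

**Theorem 3.** *Let $\Gamma>0$ and let $m$ be odd. There are $C,c>0$ such that, for every large $A_0$, the interval $[A_0,A_0+C\sqrt{A_0}]$ contains an interval of length $cA_0^{1/6}$ throughout which the damped MO has an asymptotically stable orbit of type $(m)$. Consequently, for large $X$, the set of $A\le X$ with such an attractor has measure at least $c'X^{2/3}$, with $c'>0$.*

*Proof.* Let $\Lambda_0=\Lambda(A_0)$. Choose $n$ so that $\bar J\in[J_+-\eta,J_+]$ for all $\Lambda\in[\Lambda_0,\Lambda_0+1]$. If all fixed points of class $n$ on this range have $\Delta<1$, then (10) and Lemma 1 give an attractor on the whole range, and we are done.

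Otherwise, fix a value $\Lambda_1$ in the range at which some fixed point has $\Delta\ge1$. Replace $2\pi n$ in Eq. (8) by a real parameter $\nu$, and increase $\nu$. The solution continues while $\Delta\ge1$, and there is no solution when $\bar J=J_-$. We therefore reach a solution $w_1=(J_1,\chi_1)$ with $\Delta=1$, at some $\nu=\nu_1$.

We must return to $\nu\in2\pi\mathbb Z$. Increase $\Lambda$ from $\Lambda_1$ and set
$$\nu=\Lambda-K\Psi(J_1)-\kappa,$$
where $\kappa$ is the constant for which $\nu(\Lambda_1)=\nu_1$. By Eq. (8), $\kappa=\chi_1-G(w_1)$ is bounded. Since $d\nu/d\Lambda=1+O(K^{-1/2})$, the parameter $\nu$ reaches $2\pi\mathbb Z$ at some $\Lambda_2\le\Lambda_1+7$.

Along this path the second component of $\mathcal E$ is
$$\Psi(J)-\Psi(J_1)+K^{-1}(\chi-G-\kappa).$$
The functions $F$ and $G$ have bounded $\varepsilon$-derivatives, and $\partial_\Lambda\partial_I\Psi=O(K^{-2})$. Therefore
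$$\partial_\Lambda\mathcal E=O\big(K^{-5/2}+K^{-2}|w-w_1|\big).$$
While $\Delta\ge\frac12$, fact (b) gives $(D_w\mathcal E)^{-1}=O(K)$, and Gronwall's inequality gives $w-w_1=O(K^{-3/2})$. Also $\partial_w\Delta=O(K)$ and $\partial_\Lambda\Delta=O(K^{-1/2})$. So the solution continues up to $\Lambda_2$ with $\Delta=1+O(K^{-1/2})$.

At $\Lambda_2$ it is a true fixed point of $Q_m$. Now keep $\nu$ fixed. By Eq. (9), the inequality $\frac12<\Delta<2$ persists over a $\Lambda$-interval of length of order $1/K$. The orbit is asymptotically stable there, and the corresponding $A$-interval has length of order $A_0^{1/6}$.

Thus, for every large integer $k$, the range $9k\le\Lambda\le9k+9$ contains a window whose length in $A$ is at least a constant times $k^{1/3}$. Summing over $k$ up to a constant times $\sqrt X$ gives the last assertion. ∎

Widths of order $1/K$ are familiar from the standard map with large shear $K$ [15]. We now give a condition under which the exponent $\frac16$ is attained exactly.

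At $\varepsilon=0$, let $w_*$ minimize $J$ on the nonempty compact set $\{F_m\le J\le J_+\}$. At this point $F=J$ and $\partial_\chi F=0$. Put
$$\lambda=\partial_JF(w_*),\qquad \beta=\tfrac12\partial_\chi^2F(w_*).$$
The Jacobian of $(F,G)$ is $b$, so $\lambda\,\partial_\chi G=b$ at $w_*$. For regular $\Gamma$ we also have $\lambda\ne1$.

**Proposition.** *Assume $\lambda\neq1$ and $\beta\ne0$. For each large $n$, an orbit of type $(m)$ is stable between a saddle-node bifurcation at $A_{\rm sn}$ and a supercritical $S_1$-breaking pitchfork bifurcation at $A_{\rm pf}$. The resulting asymmetric orbits reach the multiplier $-1$ at $A_{\rm pd}$. As $n\to\infty$,*

$$|A_{\rm pf}-A_{\rm sn}|\sim\frac{(1+b)^2}{|(1-\lambda)\beta|}\,\frac{2A}{\Lambda K}\propto A^{1/6},\qquad \frac{A_{\rm pd}-A_{\rm pf}}{A_{\rm pf}-A_{\rm sn}}\to\frac{1+b^2}{2(1+b)^2}. \tag{11}$$

*Proof.* We rescale as one does near a homoclinic tangency [16]. The implicit function theorem continues $w_*$ to a solution $w_\varepsilon=(J_\varepsilon,\chi_\varepsilon)$ of $F=J$, $\partial_\chi F=0$. Put $\chi=\chi_\varepsilon+X/(\beta K)$, $J=J_\varepsilon+Y/(\beta K^2)$ and
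$$\mu=\beta K\,[G(w_\varepsilon)-\chi_\varepsilon+\Lambda-K\Psi(J_\varepsilon)-2\pi n].$$
For bounded $\mu$ we have $d\mu/d\Lambda=\beta K[1+o(1)]$. By Taylor's formula, Eq. (7) converges in $C^3$, on bounded sets of $(X,Y,\mu)$, to
$$Y_{j+1}=\lambda Y_j+X_j^2,\qquad X_{j+1}=\mu+(b/\lambda)X_j-Y_{j+1}.$$
Eliminating $Y$ and shifting $X$ by $(\lambda+b/\lambda)/2$ gives the Hénon map
$$X_{j+1}=a-X_j^2-bX_{j-1},\qquad a=(1-\lambda)\mu+\text{const}.$$

Its fixed points solve $X^2+(1+b)X=a$ and have trace $-2X$. They are born at $a=-\frac14(1+b)^2$, and the stable one doubles supercritically at $a=\frac34(1+b)^2$. The 2-cycle satisfies $X_1+X_2=1+b$ and $X_1X_2=(1+b)^2-a$. Its trace $4X_1X_2-2b$ crosses $-(1+b^2)$ transversally at $a=(1+b)^2+\frac14(1-b)^2$.

These three events persist under $C^3$-small perturbations of the family. Converting from $a$ to $A$ gives Eq. (11). ∎

We have not proved that $\beta\ne0$, so the Proposition is conditional. Theorems 1–3 do not use it.

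## V. Summary

The cascade of resurrections in the damped MO extends from the two stationary points to every periodic pattern of half turns. For each positive damping, stable orbits of each such type are born at arbitrarily large amplitudes, in windows of at least polynomial width. For the shift-symmetric rotations of period 1 the windows widen at least like $A^{1/6}$. Their union has infinite length, whereas the windows of the stationary points have finite total length. For almost every damping, each resurrected orbit is connected to infinitely many period doublings.

Unlike a stationary point, a rotation returns as a new orbit of the same type. The results are asymptotic and give no explicit threshold for $A$. The exactness of the exponent $\frac16$ depends on the condition $\beta\ne0$, and we have not determined the convergence rate of the period doublings.
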